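\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{model}[lemma]{Model}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\1}{\mathbf 1}

\title{\bf A short proof of the limit theorem for the higher-order terms
of the sequential empirical process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Under long-range dependence, the first few terms in the Hermite expansion of
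the empirical process can be of larger order than $\sqrt N$. Betken and
D\"uker proved that the sum of the remaining terms, divided by $\sqrt N$,
converges to a Gaussian process, jointly in the space and time parameters.
We give a short proof of their theorem. Its core is a bound on the expected
product of functions of four Gaussian variables in terms of the two largest
correlations, obtained by splitting off independent noise and applying
hypercontractivity. An algebraic inequality turns this into a fourth moment
bound, and one sum over dyadic rectangles then gives tightness in both
parameters. The tightness proof uses neither diagram estimates nor a maximal
inequality for partial sums.
\end{abstract}

\section{Introduction}\label{se:intro}

Consider a stationary time series $X_n=G(\xi_n)$, $n\in\NN$, with marginal
distribution function $F$, where $\xi_n$ is Gaussian with covariances decaying
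like $k^{-D}$ for some $D\in(0,1)$. Its sequential empirical process is
\[
\sum_{n=1}^{\lfloor Nt\rfloor}\bigl(\1_{\{X_n\le x\}}-F(x)\bigr),
\qquad x\in[-\infty,\infty],\ t\in[0,1].
\]
When the indicator is expanded in Hermite polynomials of $\xi_n$, the
non-zero terms of degree below $1/D$ are long-range dependent.
\citet{DT89} showed that the first of them determines the limit.
\citet[Theorem 4.1]{BD22} showed that the terms of degree above $1/D$,
taken together, obey a functional central limit theorem in $(x,t)$ with
normalization $\sqrt N$. They used this result to construct confidence
intervals.

The hard part of their theorem is tightness, and this paper simplifies both
halves of that argument.
\begin{itemize}
\item We prove the required fourth moment bound directly from Nelson's
hypercontractive inequality. A single estimate covers all quadruples of
distinct times. Quadruples with repeated times are removed by a pointwise
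inequality.
\item We control the increments in $x$ and in $t$ at once, by bounding the
process uniformly over all rectangles of small area.
\end{itemize}
No result of \citet{BD22} is used. Like them, we obtain the
finite-dimensional distributions from the Breuer--Major theorem.

For Gaussian data and fixed $t$, the limit of the higher-order terms goes
back to \citet{KS02}. \citet{CM96} treated subordinated data and fixed $t$
when there are no long-range dependent terms. Bounds for products of
functions of weakly correlated Gaussian variables are due to \citet{Taq77},
with extensions by \citet{Sou01} and \citet{BS13}. Our Lemma~\ref{le:four}
belongs to this family, and what we contribute is its proof.

There has been much recent work on partial sums of one fixed function $f$.
Bounds of order $\sqrt N\|f\|_p$ in $L^p$ appear in \citet{NN20} and, in
maximal form, in \citet{MZ26}. They do not suffice here: for an interval of
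probability $a$ they give a $p$th moment of order $a$, and nothing small
remains after summing over $1/a$ intervals. One has to separate the second
and fourth moments of $f$, as in Rosenthal's inequality. According to
\citet{MZ26}, a maximal inequality with this feature was proved by
\citet{BHB25}, and \citet{BH26} applies it to the functional Breuer--Major
theorem. We therefore claim no priority for the form of our moment bound,
Lemma~\ref{le:moment}. The pointwise inequality in its proof is a variant
of one due to \citet{GPRY22}.

Section~\ref{se:prelim} contains the model and the classical facts we quote.
Section~\ref{se:HOA} defines the higher-order terms.
Section~\ref{se:main} states the theorem and outlines the argument, and
Section~\ref{se:conclusion} concludes. The complete proof occupies
Appendices~\ref{app:main}, \ref{app:technical} and \ref{app:algebra}.

\section{Preliminaries}\label{se:prelim}

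\subsection{Setting}

\begin{model}\label{model}
The sequence $\xi_n$, $n\in\ZZ$, is stationary and Gaussian with standard
normal marginals. Its covariance function satisfies $\gamma(k)=k^{-D}L(k)$
for $k\ge1$, with $D\in(0,1)$ and $L$ slowly varying. The observations are
$X_n=G(\xi_n)$, with $G:\RR\to\RR$ measurable.
\end{model}

Throughout, $m$ is a fixed integer with $m>1/D$, so that
\begin{equation}\label{eq:Gamma}
\Gamma:=\sum_{k\in\ZZ}|\gamma(k)|^m<\infty .
\end{equation}
The letter $C$ denotes constants that depend only on $\gamma$ and $m$.
We write $[N]=\{1,\dots,N\}$. The symbol $|A|$ is the length of an interval
$A$, and $|I|$ is the cardinality of a set of integers $I$.

\subsection{Gaussian subordination}

Norms $\|\cdot\|_p$ and inner products refer to the standard Gaussian
measure on $\RR$. The normalized Hermite polynomials $h_l=H_l/\sqrt{l!}$,
$l\ge0$, form an orthonormal basis of $L^2$. Set
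\[
\HH_m=\{f\in L^2:\ \langle f,h_l\rangle=0\text{ for all }0\le l<m\}.
\]
We quote three classical facts. For the first two, see also
\citet[Chapter 2]{NP12}.

\medskip\noindent\emph{Covariances.}
If $Y,Y'$ are jointly Gaussian and standard normal with correlation $\rho$,
then for $g\in L^2$,
\begin{equation}\label{eq:cov}
|\Cov(g(Y),g(Y'))|=\Bigl|\sum_{l\ge1}\rho^l\langle g,h_l\rangle^2\Bigr|
\le|\rho|\,\|g\|_2^2 .
\end{equation}

\noindent\emph{Hypercontractivity.}
For $t\in[0,1]$ let $T_tg(y)=\E g(ty+\sqrt{1-t^2}\,\zeta)$, with $\zeta$
standard normal. Then $T_th_l=t^lh_l$, and the inequality of \citet{Nel73}
states that $\|T_{1/\sqrt3}\,g\|_4\le\|g\|_2$. Since
$T_t=T_{1/\sqrt3}T_{\sqrt3t}$, it follows that
\begin{equation}\label{eq:nelson}
\|T_tf\|_4\le\|T_{\sqrt3t}f\|_2\le(\sqrt3\,t)^m\|f\|_2,
\qquad f\in\HH_m,\quad 0\le t\le1/\sqrt3 .
\end{equation}

\noindent\emph{The Breuer--Major theorem.}
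We use the theorem of \citet{BM83} in the multivariate form of
\citet[Theorem 3.1 of the arXiv version]{BT13}. Under Model~\ref{model},
for $f_1,\dots,f_p\in\HH_m$, the finite-dimensional distributions of
$(N^{-1/2}\sum_{n=1}^{\lfloor Nt\rfloor}f_i(\xi_n))_{i\le p}$ converge to
those of a centered Gaussian process $(B_i(t))_{i\le p}$ with
\begin{equation}\label{eq:BM}
\Cov(B_i(t),B_j(s))=\min\{t,s\}\sum_{n\in\ZZ}\Cov(f_i(\xi_0),f_j(\xi_n)).
\end{equation}
Bai and Taqqu scale each component to unit variance. A component with
limiting variance zero tends to zero in $L^2$ and can be included as well.

\section{Higher-order approximation}\label{se:HOA}

Let $\widetilde c_l(x)=\E(\1_{\{G(\xi_0)\le x\}}H_l(\xi_0))$, so that
$\widetilde c_0=F$. The \emph{higher-order term} is
\begin{equation}\label{eq:S}
S_n(x)=\1_{\{X_n\le x\}}-\sum_{l=0}^{m-1}\frac{\widetilde c_l(x)}{l!}H_l(\xi_n)
=\sum_{l=m}^\infty\frac{\widetilde c_l(x)}{l!}H_l(\xi_n).
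\end{equation}
The series converges in $L^2$, and the middle expression defines the sample
paths. If $1/D\notin\NN$ and $m=\lceil1/D\rceil$, this is the higher-order
term of \citet{BD22}.

Assume from now on that $F$ is continuous. Then $U_n=F(X_n)$ is uniform on
$(0,1)$. For an interval $A\subset(0,1]$, define
\[
g_A=\1_A\circ F\circ G,\qquad
f_A=g_A-\sum_{l=0}^{m-1}\langle g_A,h_l\rangle h_l\in\HH_m,\qquad
W=\sum_{l=0}^{m-1}|h_l| .
\]
We have $\|g_A\|_p^p=|A|$, and hence
$|\langle g_A,h_l\rangle|\le|A|^{1/2}$. Consequently,
\begin{equation}\label{eq:fA}
|f_A-g_A|\le|A|^{1/2}W,\qquad \|f_A\|_2^2\le|A|,\qquad \|f_A\|_4^4\le C|A| .
\end{equation}

A \emph{rectangle} is a pair $(A,I)$, where $A=(u,v]\subset(0,1]$ and
$I\subset[N]$ consists of consecutive integers. Its \emph{area} is
$|A||I|/N$. We put
\[
\mu_N(A,I)=\frac1{\sqrt N}\sum_{n\in I}f_A(\xi_n),\qquad
Z_N(u,t)=\mu_N\bigl((0,u],\{1,\dots,\lfloor Nt\rfloor\}\bigr).
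\]
Note that $\mu_N$ is additive in each argument.

The events $\{X_n\le x\}$ and $\{0<U_n\le F(x)\}$ can differ only when
$U_n=0$ or when $U_n$ is one of the countably many values that $F$ takes on
an interval of constancy. So, outside a single null set,
\begin{equation}\label{eq:uniform}
S_n(x)=f_{(0,F(x)]}(\xi_n),\qquad
\frac1{\sqrt N}\sum_{n=1}^{\lfloor Nt\rfloor}S_n(x)=Z_N(F(x),t)
\end{equation}
for all $n$, $x$ and $t$.

\section{Main result}\label{se:main}

\subsection{Statement}

\begin{theorem}\label{th:main}
Assume Model~\ref{model}, let $F$ be continuous, and let $m>1/D$ be an
integer. Then, as $N\to\infty$,
\[
\frac1{\sqrt N}\sum_{n=1}^{\lfloor Nt\rfloor}S_n(x)
\overset{\mathcal D}{\longrightarrow}S(x,t)
\qquad\text{in }D([-\infty,\infty]\times[0,1]).
\]
The limit is a centered Gaussian process with continuous paths and
\begin{equation}\label{eq:covS}
\Cov(S(x,t),S(y,s))=\min\{t,s\}\sum_{n\in\ZZ}\Cov(S_0(x),S_n(y)).
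\end{equation}
\end{theorem}

Theorem 4.1 of \citet{BD22} is the case in which $1/D\notin\NN$,
$m=\lceil1/D\rceil$ and $F$ is also strictly increasing. Tightness will
follow from the next estimate, in which the expectation may be read as an
outer expectation.

\begin{proposition}\label{pr:area}
For all $N\ge2$ and $\delta>0$,
\[
\E\sup_{|A||I|/N\le\delta}|\mu_N(A,I)|
\le C\bigl(\delta^{1/8}+N^{-1/(4m)}\log^2N\bigr),
\]
where the supremum runs over rectangles.
\end{proposition}

\begin{remark}
The proof of Proposition~\ref{pr:area} uses no property of $\gamma$ beyond
\eqref{eq:Gamma}. The same is true of the proof of \eqref{eq:BM} in
\citet{BT13}; compare their Remark 2.3. Theorem~\ref{th:main} therefore
holds for every stationary standard Gaussian sequence and every $m\ge1$
satisfying \eqref{eq:Gamma}. This includes short-range dependent sequences
and gives the sequential form of the theorem of \citet{CM96}.
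\end{remark}

\subsection{Proof}

The argument has three steps. We indicate what each one replaces in
\citet{BD22}.
\begin{enumerate}
\item \emph{Distinct times} (Lemma~\ref{le:four}). Four weakly correlated
Gaussian variables can be written as small multiples of other Gaussian
variables plus independent noise. Averaging over the noise applies $T_t$ to
each factor, and \eqref{eq:nelson} bounds the product. This takes the place
of Lemma 4.5 of \citet{Taq77}, which Betken and D\"uker quote.
\item \emph{Repeated times} (Lemmas~\ref{le:moment} and \ref{le:algebra}).
Betken and D\"uker split the fourth moment into five sums according to
which indices coincide. We bound the fourth power of a sum pointwise by its
terms with distinct indices and the squared sum of squares. The latter
needs only \eqref{eq:cov}.
\item \emph{Dyadic rectangles} (Proposition~\ref{pr:area}). The resulting
moment bound for a rectangle depends only on its area and on $N$. We sum it
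over dyadic rectangles, as in the Rademacher--Menshov argument. At the
finest scale we use monotonicity of indicators, as is usual for empirical
processes \citep{Bil68,DT89}. This replaces their extension of
Billingsley's maximal inequality, their two chaining arguments and their
three lemmas on the finest scale.
\end{enumerate}

\section{Conclusion and Discussion}\label{se:conclusion}

Tightness of the higher-order terms rests on few ingredients. The dependence
structure enters through \eqref{eq:Gamma}. The transformation $G$ and the
indicators enter through \eqref{eq:fA}, additivity and monotonicity. In
particular, the constant in Proposition~\ref{pr:area} does not depend on
$G$. We have not tried to optimize the exponents in that proposition.

\appendix

\section{Proof of Theorem \ref{th:main}}\label{app:main}

For a function $z$ on $[0,1]^2$, let $w(z,\delta)$ be the supremum of
$|z(u,t)-z(v,s)|$ over $|u-v|\le\delta$ and $|t-s|\le\delta$. We use the
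standard criterion for weak convergence
\citep[Theorems 1.5.4 and 1.5.7, Addendum 1.5.8]{vdVW96}: if the
finite-dimensional distributions of $Z_N$ converge and
\begin{equation}\label{eq:tight}
\lim_{\delta\to0}\limsup_{N\to\infty}\E w(Z_N,\delta)=0,
\end{equation}
then $Z_N$ converges weakly, in the supremum norm, to a process $Z$ with
continuous paths.

The map $z\mapsto z(F(\cdot),\cdot)$ is continuous in the supremum norm, and
the uniform topology is finer than the Skorohod topology. By
\eqref{eq:uniform}, the theorem then follows with $S(x,t)=Z(F(x),t)$.

\subsection{Convergence of the finite-dimensional distributions}

For $u_1,\dots,u_p\in[0,1]$, apply the Breuer--Major theorem to the functions
$f_{(0,u_i]}\in\HH_m$. The limit is centered and Gaussian. By
\eqref{eq:uniform}, its covariance \eqref{eq:BM} becomes \eqref{eq:covS}.

\subsection{Tightness}

If $|u-v|\le\delta$ and $|t-s|\le\delta$, then each of
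$Z_N(u,t)-Z_N(v,t)$ and $Z_N(v,t)-Z_N(v,s)$ equals $\pm\mu_N(A,I)$ for a
rectangle of area at most $\delta+1/N$. Hence \eqref{eq:tight} follows from
Proposition~\ref{pr:area}.

\begin{proof}[Proof of Proposition \ref{pr:area}]
For a rectangle of area $a$, Lemma~\ref{le:moment} and \eqref{eq:fA} give
\[
\E\mu_N(A,I)^4\le\frac C{N^2}\bigl(|I|^2|A|^2+|I|^{2-1/m}|A|\bigr)
\le Ca\,(a+N^{-1/m}).
\]
So, for any family of at most $1/a$ rectangles of area $a$,
\begin{equation}\label{eq:max}
\E\max|\mu_N(A,I)|\le\Bigl(\sum\E\mu_N(A,I)^4\Bigr)^{1/4}
\le C\bigl(a^{1/4}+N^{-1/(4m)}\bigr).
\end{equation}

Let $J=\lceil2\log_2N\rceil$. A \emph{cell} is an interval
$(i2^{-j},(i+1)2^{-j}]\subset(0,1]$ with $0\le j\le J$. A \emph{block} is a
set $\{i2^k+1,\dots,(i+1)2^k\}\subset[N]$ with $k\ge0$. Let $M_{jk}$ be the
maximum of $|\mu_N(A,I)|$ over cells $A$ of length $2^{-j}$ and blocks $I$ of
size $2^k$. These rectangles have area $a_{jk}=2^{k-j}/N$, and there are at
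most $1/a_{jk}$ of them. Thus \eqref{eq:max} applies to $M_{jk}$.

Next let $B$ be a subinterval of a cell $A$ of the smallest length
$2^{-J}\le N^{-2}$. Using \eqref{eq:fA} twice, we get
\[
|f_B|\le g_B+W/N\le g_A+W/N\le f_A+2W/N .
\]
Summing over $n\in[N]$ shows that, for every $I\subset[N]$,
\[
|\mu_N(B,I)|\le\Delta_N:=\max_{A}|\mu_N(A,[N])|
+2N^{-3/2}\sum_{n=1}^NW(\xi_n),
\]
where $A$ runs over the $2^J$ smallest cells. By \eqref{eq:max} with
$a=2^{-J}$, we have $\E\Delta_N\le CN^{-1/(4m)}$.

Now take any rectangle $(A,I)$ of area at most $\delta$. The maximal blocks
contained in $I$ partition $I$, and there are at most two of each size. The
maximal cells contained in $A$ are disjoint, and there are at most two of
each length. They cover $A$ except for at most two intervals, each lying in
a smallest cell. Every pair of such a cell and such a block has area at most
$\delta$. By additivity,
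\[
|\mu_N(A,I)|\le4\sum_{(j,k):\,a_{jk}\le\delta}M_{jk}+2\Delta_N .
\]
The right-hand side does not depend on $(A,I)$. The sum has at most
$(J+1)^2\le C\log^2N$ terms, and
\[
\sum_{(j,k):\,a_{jk}\le\delta}a_{jk}^{1/4}
\le\delta^{1/8}\sum_{j\ge0}2^{-j/8}\sum_{k:\,2^k\le N}(2^k/N)^{1/8}
\le C\delta^{1/8}.
\]
Taking expectations and applying \eqref{eq:max} finishes the proof.
\end{proof}

\section{Technical results and their proofs}\label{app:technical}

\begin{lemma}\label{le:moment}
For $f\in\HH_m\cap L^4$ and every finite set $I\subset\NN$,
\[
\E\Bigl(\sum_{n\in I}f(\xi_n)\Bigr)^4
\le C\bigl(|I|^2\|f\|_2^4+|I|^{2-1/m}\|f\|_4^4\bigr).
\]
\end{lemma}

\begin{proof}
We begin with a standard decimation, which is also used by \citet{MZ26}.
Choose $d$ such that $|\gamma(k)|\le1/9$ for $|k|\ge d$, and split $I$ into
residue classes modulo $d$. By Minkowski's inequality it suffices to treat
one class. We may thus assume that $|\gamma(n-n')|\le1/9$ for distinct
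$n,n'\in I$.

By Lemma~\ref{le:algebra},
\begin{equation}\label{eq:split}
\E\Bigl(\sum_{n\in I}f(\xi_n)\Bigr)^4
\le2\sum_{\substack{n_1,\dots,n_4\in I\\ \text{distinct}}}
\E\prod_{i=1}^4f(\xi_{n_i})
+114\sum_{n,n'\in I}\E\bigl(f^2(\xi_n)f^2(\xi_{n'})\bigr).
\end{equation}
For a pair $e=\{i,j\}\subset\{1,2,3,4\}$, write
$r_e=|\gamma(n_i-n_j)|^m$. Lemma~\ref{le:four} bounds each term of the first
sum by $81^m\|f\|_2^4\sum r_er_{e'}$, where the sum runs over the $15$ choices
of two different pairs $e,e'$. For each choice,
\[
\sum_{n_1,\dots,n_4\in I}r_er_{e'}\le\Gamma^2|I|^2 .
\]
To see this, sum first over $n_i$ for some $i\in e\setminus e'$, then over
$n_j$ for some $j\in e'$, and finally over the two remaining indices. So the
first sum in \eqref{eq:split} is at most $C|I|^2\|f\|_2^4$.

By \eqref{eq:cov} with $g=f^2$, and then H\"older's inequality, the second
sum in \eqref{eq:split} is at most
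\[
|I|^2\|f\|_2^4+\|f\|_4^4\sum_{n,n'\in I}|\gamma(n-n')|
\le|I|^2\|f\|_2^4+\Gamma^{1/m}|I|^{2-1/m}\|f\|_4^4 .\qedhere
\]
\end{proof}

\begin{lemma}\label{le:four}
Let $Y_1,\dots,Y_4$ be jointly Gaussian and standard normal, with
correlations $\rho_{ij}$. Let $\alpha\ge\beta$ be the two largest of the six
numbers $|\rho_{ij}|$, $i<j$, counted with multiplicity. If $\alpha\le1/9$,
then for $f\in\HH_m\cap L^4$,
\[
\Bigl|\E\prod_{i=1}^4f(Y_i)\Bigr|\le(81\alpha\beta)^m\|f\|_2^4 .
\]
\end{lemma}

\begin{proof}
Relabel so that $|\rho_{12}|=\alpha$, and put
\[
t_1=t_2=\sqrt{3\alpha},\qquad t_3=t_4=\sqrt{3\beta}.
\]
Then $t_i\le1/\sqrt3$, and $|\rho_{ij}|\le t_it_j/3$ for all $i\ne j$.
Consider the symmetric $4\times4$ matrix with unit diagonal and off-diagonal
entries $\rho_{ij}/(t_it_j)$, where $0/0=0$. It is diagonally dominant, so it
is the covariance matrix of a centered Gaussian vector $\eta$. Let
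$\zeta_1,\dots,\zeta_4$ be standard normal, independent of each other and of
$\eta$. The vector $(t_i\eta_i+\sqrt{1-t_i^2}\,\zeta_i)_{i\le4}$ has the same
covariances as $(Y_i)_{i\le4}$, and hence the same law. Conditioning on
$\eta$, then using H\"older's inequality and \eqref{eq:nelson}, we obtain
\[
\Bigl|\E\prod_{i=1}^4f(Y_i)\Bigr|
=\Bigl|\E\prod_{i=1}^4T_{t_i}f(\eta_i)\Bigr|
\le\prod_{i=1}^4\|T_{t_i}f\|_4
\le(9t_1t_2t_3t_4)^m\|f\|_2^4 .
\]
Finally, $9t_1t_2t_3t_4=81\alpha\beta$.
\end{proof}

\section{A complementary result and its proof}\label{app:algebra}

The following inequality is a variant of Proposition 2 of \citet{GPRY22} for
four equal real sequences.

\begin{lemma}\label{le:algebra}
For finitely many real numbers $b_n$, let
$\Sigma=\sum b_{n_1}b_{n_2}b_{n_3}b_{n_4}$, summed over ordered quadruples
of distinct indices. Then
\[
\Bigl(\sum_nb_n\Bigr)^4\le2\Sigma+114\Bigl(\sum_nb_n^2\Bigr)^2 .
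\]
\end{lemma}

\begin{proof}
With $p_k=\sum_nb_n^k$, Newton's identities give
\[
p_1^4=\Sigma+6p_1^2p_2-3p_2^2-8p_1p_3+6p_4 .
\]
Here $p_4\le p_2^2$ and
$8|p_1p_3|\le8|p_1|p_2^{3/2}\le4p_1^2p_2+4p_2^2$. Therefore
\[
p_1^4\le\Sigma+10p_1^2p_2+7p_2^2\le\Sigma+\tfrac12p_1^4+57p_2^2 ,
\]
and the claim follows by rearranging.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bai and Taqqu(2013)]{BT13}
Bai, S. and Taqqu, M.~S. (2013).
Multivariate limit theorems in the context of long-range dependence.
\emph{J. Time Series Anal.} 34, 717--743. arXiv:1211.0576.

\bibitem[Bardet and Surgailis(2013)]{BS13}
Bardet, J.-M. and Surgailis, D. (2013).
Moment bounds and central limit theorems for Gaussian subordinated arrays.
\emph{J. Multivariate Anal.} 114, 457--473.

\bibitem[Ben Hariz(2026)]{BH26}
Ben Hariz, S. (2026).
A functional Breuer--Major theorem under finite variance, with application
to the $R/S$ test for long memory. arXiv:2611.26793.

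\bibitem[Ben Hariz and Bouzebda(2025)]{BHB25}
Ben Hariz, S. and Bouzebda, S. (2025).
Theorem 2.3, cited through the accounts in Ben Hariz (2026) and in Milesis
and Zheng (2026).

\bibitem[Betken and D\"uker(2022)]{BD22}
Betken, A. and D\"uker, M.-C. (2022).
Higher-order approximation for uncertainty quantification in time series
analysis. arXiv preprint, first posted November 2022.

\bibitem[Billingsley(1968)]{Bil68}
Billingsley, P. (1968).
\emph{Convergence of Probability Measures}. Wiley, New York.

\bibitem[Breuer and Major(1983)]{BM83}
Breuer, P. and Major, P. (1983).
Central limit theorems for non-linear functionals of Gaussian fields.
\emph{J. Multivariate Anal.} 13, 425--441.

\bibitem[Cs\"org\H{o} and Mielniczuk(1996)]{CM96}
Cs\"org\H{o}, S. and Mielniczuk, J. (1996).
The empirical process of a short-range dependent stationary sequence under
Gaussian subordination. \emph{Probab. Theory Related Fields} 104, 15--25.

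\bibitem[Dehling and Taqqu(1989)]{DT89}
Dehling, H. and Taqqu, M.~S. (1989).
The empirical process of some long-range dependent sequences with an
application to $U$-statistics. \emph{Ann. Statist.} 17, 1767--1783.

\bibitem[Gressman et~al.(2022)]{GPRY22}
Gressman, P.~T., Pierce, L.~B., Roos, J. and Yung, P.-L. (2022).
A new type of superorthogonality. arXiv:2212.08956.

\bibitem[Koul and Surgailis(2002)]{KS02}
Koul, H.~L. and Surgailis, D. (2002).
Asymptotic expansion of the empirical process of long memory moving averages.
In \emph{Empirical Process Techniques for Dependent Data}, 213--239.
Birkh\"auser, Boston.

\bibitem[Milesis and Zheng(2026)]{MZ26}
Milesis, D. and Zheng, G. (2026).
$L^p$ maximal inequalities for Gaussian subordination with applications to
Breuer--Major--Donsker principles. arXiv:2610.09404.

\bibitem[Nelson(1973)]{Nel73}
Nelson, E. (1973).
The free Markoff field. \emph{J. Funct. Anal.} 12, 211--227.

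\bibitem[Nourdin and Nualart(2020)]{NN20}
Nourdin, I. and Nualart, D. (2020).
The functional Breuer--Major theorem.
\emph{Probab. Theory Related Fields} 176, 203--218.

\bibitem[Nourdin and Peccati(2012)]{NP12}
Nourdin, I. and Peccati, G. (2012).
\emph{Normal Approximations with Malliavin Calculus}.
Cambridge University Press.

\bibitem[Soulier(2001)]{Sou01}
Soulier, P. (2001).
Moment bounds and central limit theorem for functions of Gaussian vectors.
\emph{Statist. Probab. Lett.} 54, 193--203.

\bibitem[Taqqu(1977)]{Taq77}
Taqqu, M.~S. (1977).
Law of the iterated logarithm for sums of non-linear functions of Gaussian
variables that exhibit a long range dependence.
\emph{Z. Wahrsch. Verw. Gebiete} 40, 203--238.

\bibitem[van der Vaart and Wellner(1996)]{vdVW96}
van der Vaart, A.~W. and Wellner, J.~A. (1996).
\emph{Weak Convergence and Empirical Processes}. Springer, New York.

\end{thebibliography}
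\end{document}
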